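# Global Phase Portrait of Fractional Standard Maps with Weak Kicks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Caputo and Riemann-Liouville fractional standard maps of any order $1<\alpha<2$ at small kick strength $K$. For the Caputo map we prove that almost every trajectory converges to the origin or to one period two sink, except possibly in two thin strips of initial conditions. We find the asymptotic position of the boundary between the two basins: it lies at an explicit distance of order $K^{2/(\alpha+1)}$ from the line $p=\pi$. The strips contain trajectories which tend neither to a fixed point nor to a short cycle. For the Riemann-Liouville map we prove convergence for all initial momenta up to the order $K^{-(2-\alpha)/(\alpha-1)}$.

## 1. Introduction

Fractional differential equations (FDE) model systems whose response depends on their whole past, such as viscoelastic materials and dielectrics. An FDE driven by periodic kicks can be integrated exactly, and the result is a map with power-law memory [1, 2]. The basic examples are the Riemann-Liouville and Caputo fractional standard maps (FSMRL and FSMC). They generalize the standard map (SM), which corresponds to the order $\alpha=2$. Lowering the order acts somewhat like friction [3].

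The attractors of these maps were surveyed numerically by Edelman and Tarasov [4], Edelman [5], and Edelman and Taieb [6]. Below a critical value $K_{c1}(\alpha)$ of the kick strength, they observed that the islands of the SM become basins of attraction and that chaotic trajectories disappear. All computed FSMC trajectories tended to fixed or periodic points. In [5] such findings are stated as conjectures.

Later work gave equations for asymptotic cycles and bifurcation values [7, 8], and stability criteria for linear fractional difference equations [9]. These results are local, or they assume that a limit exists. We know of no theorem for $1<\alpha<2$ which decides the fate of a rotating trajectory or gives the size of a basin.

Here we prove such a theorem for weak kicks. It establishes the convergence reported in [5, 6] for all FSMC initial conditions outside two thin strips, and it gives the asymptotic areas of the basins. It also shows that the strips contain a further type of trajectory.

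The proof combines averaging with the maximum principle for a discrete Caputo derivative. The last stage of convergence is treated by a frequency-domain energy estimate. That idea, and the Bakaev–Guzh device for controlling the number of rotations, come from the theory of pendulum-like Volterra equations [10, 11]. The criteria of that theory do not apply directly, since our time is discrete and our kernel is not summable.

## 2. Basic Equations

Fix $1<\alpha<2$ and put $\beta=\alpha-1$. Let $w_k=k^\beta/\Gamma(\alpha)$ for $k\ge0$ and $w_k=0$ for $k<0$, and let $a_k=w_{k+1}-w_k$. The FSMC of [6] is
$$x_{n+1}=x_n+p_0-K\sum_{i=0}^n a_{n-i}\sin x_i,\qquad p_{n+1}=p_0-\frac K{\Gamma(\beta)}\sum_{i=0}^n(n+1-i)^{\beta-1}\sin x_i ,\tag{2.1}$$
and the FSMRL is
$$p_{n+1}=p_n-K\sin x_n,\qquad x_{n+1}=\sum_{i=0}^n a_{n-i}p_{i+1},\qquad x_0=0 .\tag{2.2}$$
We follow $x$ on the real line and write $v_n=x_{n+1}-x_n$. Convolution is denoted by $*$, and $\nabla F_n=F_n-F_{n-1}$. The constants $C,c>0$ depend only on $\alpha$ and on the number $\delta$ in Theorem 1. The symbol $o(1)$ refers to $K\to0$, uniformly in time and in the initial conditions.

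Both maps have the form
$$X_n=X_0+nV_--\varepsilon(w*t)_n,\qquad V_n:=X_{n+1}-X_n=V_--\varepsilon(a*t)_n\qquad(n\in\mathbb Z),\tag{2.3}$$
where the *torque* $t_n$ vanishes for $n<0$. For the FSMC, $X=x$, $\varepsilon=K$, $t=\sin x$ and $V_-=p_0$. For the FSMRL the only changes are $V_-=0$ and $t_0=-p_0/K$. Since $a_k$ decreases to zero for $k\ge0$,
$$|V_n-V_j|\le C\varepsilon\sup|t|\,|n-j|^\beta,\qquad \nabla V=-\varepsilon(\nabla a)*t,\qquad|\nabla a_k|\le C(1+k)^{\beta-2}.\tag{2.4}$$

The sequence $a$ is completely monotone and not summable. By [12] (see also [13, Theorem 2.1]), its convolution inverse is $b=(b_0,-\mu_1,-\mu_2,\dots)$, where $\mu$ is completely monotone and $b_0=\sum\mu_k$. The generating function of $a$ is asymptotic to $(1-z)^{-\beta}$ as $z\uparrow1$. Karamata's Tauberian theorem and monotonicity therefore give $\mu_k\asymp k^{-1-\beta}$. Applying $b$ to (2.3) yields
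$$DV_n:=\sum_{k\ge1}\mu_k(V_n-V_{n-k})=-\varepsilon t_n .\tag{2.5}$$

It is enough to prove convergence of $x$. In the FSMC, $p_{n+1}-v_n$ is a convolution of $\sin x$ with a summable kernel. In the FSMRL, $p_n=(b*x)_n$ for $n\ge1$, and $\sum b_k=0$.

**Lemma 1 (maximum principle).** *Let $U$ be a sequence on $\mathbb Z$ which is bounded in the past.*

*(a) If $U_n\ge U_j$ for all $j<n$, then $DU_n\ge0$. If this holds for $n-M\le j<n$, and $U_j\le U_n+H$ for all $j<n$, then $DU_n\ge-CHM^{-\beta}$.*

*(b) If $U$ is bounded, $n_i\to\infty$ and $U_{n_i}\to\limsup U$, then $\liminf DU_{n_i}\ge0$.*

*Proof.* Part (a) is immediate from the definition of $D$. Part (b) is Fatou's lemma. ∎

Let $W(\omega)$ be the Abel sum of $\sum w_ke^{-ik\omega}$. The Lipschitz summation formula gives, for $0<\omega<2\pi$,
$$W(\omega)=e^{-i\pi\alpha/2}Z(\omega)+e^{i\pi\alpha/2}Z(2\pi-\omega),\qquad Z(\omega)=\sum_{k\ge0}(\omega+2\pi k)^{-\alpha}.$$
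Put $S=\sin(\pi\alpha/2)$ and $d=-\operatorname{Im}W$. The function $d$ is odd, and
$$d(\omega)=S[Z(\omega)-Z(2\pi-\omega)]\asymp\omega^{-\alpha}(\pi-\omega)\ \text{ on }(0,\pi),\qquad d(\omega)\sim S\omega^{-\alpha}\ \text{ as }\omega\downarrow0 .$$
Moreover $W(\pi)=-\kappa$ and $W'(\pi)=i\lambda$, where
$$\kappa=2\left|\cos\tfrac{\pi\alpha}2\right|\pi^{-\alpha}(1-2^{-\alpha})\zeta(\alpha),\qquad \lambda=2\alpha S\pi^{-\alpha-1}(1-2^{-\alpha-1})\zeta(\alpha+1).$$
Since $\sum(-1)^ka_k=2\kappa$, the critical value of [6] is $K_{c1}=1/\kappa$.

## 3. Fractional Attractors

### 3.1. Phase Space at Low $K$

In the SM with small $K$, most of the torus is filled with invariant circles. For $\alpha<2$ the picture is governed by the number
$$\nu_*=\frac12\left(\frac{\kappa^2SK^2}{\lambda}\right)^{\frac1{\alpha+1}}=\frac\pi2\left[\frac{(K/K_{c1})^2}{2\alpha(1-2^{-\alpha-1})\zeta(\alpha+1)}\right]^{\frac1{\alpha+1}}.\tag{3.1}$$
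We call a trajectory *asymptotically $T$-periodic* if $x_{n+T}-x_n\to0 \pmod{2\pi}$.

**Theorem 1.** *Let $1<\alpha<2$ and $0<\delta<1$. There is $K_0>0$ such that the following holds for the FSMC on the torus when $0<K<K_0$. Write $\Delta=\operatorname{dist}(p_0,\pi+2\pi\mathbb Z)$.*

1. *If $\Delta\ge(1+\delta)\nu_*$, the trajectory converges to $(0,0)$ or $(\pi,0)$. Outside a closed set of measure zero, the limit is $(0,0)$.*
2. *If $\Delta\le(1-\delta)\nu_*$, the trajectory converges to a $T=2$ cycle. Outside a closed set of measure zero, this cycle is $\{(0,\pi),(\pi,\pi)\}$.*
3. *For every $x_0$, each of the two remaining intervals of $p_0$ contains a value whose trajectory converges neither to a fixed point nor to a $T=2$ cycle. No such trajectory is asymptotically $T$-periodic with $T\le K^{-\beta/20}$.*

**Theorem 2.** *There is $c>0$ such that, for small $K$, every FSMRL trajectory with $|p_0|<cK^{-(2-\alpha)/(\alpha-1)}$ converges to $(0,0)$ or $(\pi,0)$ on the cylinder. Outside a discrete subset of this interval, the limit is $(0,0)$.*

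- **Remark 1:** The basin of the FSMC's $T=2$ sink has area $4\pi\nu_*(1+o(1))$. The basin of the origin fills the rest of the torus, up to an area $o(\nu_*)$.
- **Remark 2:** For fixed $\alpha$ and small $K$, no FSMC trajectory tends to a cycle of least period $3\le T\le K^{-\beta/20}$. In particular, the $T=3$ sink found in [6] at $K=0.6$, $\alpha=1.9$ does not persist as $K\to0$.

### 3.2. Mean Torque on a Rotating Trajectory

Fix a real even Schwartz function $\chi$ with $\hat\chi(0)=1$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. Put $\chi_L(j)=\chi(j/L)/L$ and $\langle F\rangle=\chi_L*F$. By Poisson summation, $\sum\chi_L=1$ for $L>1$. Also $\chi_L(j)e^{i\omega j}$ is orthogonal to all polynomials if $\operatorname{dist}(\omega,2\pi\mathbb Z)>1/L$. From (2.5),
$$D\langle V\rangle=-\varepsilon\langle t\rangle .$$

The averaging length depends on the velocity *level* $h$ under study, where $0<|h|<\pi$. We always take
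$$\Lambda=K^{-\beta/100},\qquad m=\min(|h|,\pi-|h|),\qquad L=\Lambda/m,\qquad R=\Lambda L .$$

**Lemma 2.** *Let $X$ satisfy (2.3) with $cK^2\le\varepsilon\le K$ and $\sup|t|\le K^{-C}$. Let $h>0$ be a level with $R\le1/K$, and suppose that $\omega=V_n$ satisfies $|\omega-h|\le m/2$. Assume that for $|j-n|\le R$,*
$$|V_j-\omega|\le C\varepsilon R^\beta,\qquad |t_j-\sin X_j|\le\rho\le1 .$$
*Then*
$$\langle\sin X\rangle_n=\frac\varepsilon2\,d(\omega)\left[1+O\!\left(\frac1\Lambda+\frac{\rho+\varepsilon\omega^\alpha R^{2\alpha}}{\pi-\omega}\right)\right].\tag{3.2}$$
*Negative levels are covered by the symmetry $X\to-X$.*

*Proof.* Write $X_j=\theta_j+\xi_j$ with $\theta_j=X_n+\omega(j-n)$. In the window $|j-n|\le R$ we have $|\xi_j|\le C\varepsilon R^\alpha$. Outside it, $|\xi_j|\le K^{-C}|j-n|^2$ by (2.4). All weights below decay faster than any power of $|j-n|/L$, and this ratio exceeds $\Lambda$ outside the window. Those indices therefore contribute $O(K^{10})$, which we omit.

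By orthogonality, $\langle\sin\theta\rangle_n=\langle\theta\cos\theta\rangle_n=\langle e^{2i\theta}\rangle_n=0$. Taylor's formula and (2.3) then give
$$\langle\sin X\rangle_n=\langle X\cos\theta\rangle_n+O(\varepsilon^2R^{2\alpha})=-\varepsilon\operatorname{Re}\sum_kt_ke^{i\theta_k}\chi^*(k-n)+O(\varepsilon^2R^{2\alpha}),$$
where
$$\chi^*(k)=\sum_{l\ge0}\chi_L(k+l)e^{i\omega l}w_l=\frac1{2\pi}\int\hat\chi(L\omega')e^{i\omega'k}\,\overline{W(\omega+\omega')}\,d\omega' .$$
On the support of the integrand, $|W^{(i)}|\le C_i\omega^{-\alpha-i}$. Integration by parts gives, for every $M$,
$$\left|\chi^*(k)-\overline{W(\omega)}\chi_L(k)\right|\le C_M\,\omega^{-\alpha}(L\omega)^{-1}L^{-1}(1+|k|/L)^{-M}.$$
Finally, $\langle te^{i\theta}\rangle_n=i/2+O(\rho+\varepsilon R^\alpha)$ and $\operatorname{Re}(i\overline W/2)=-d/2$. Since $R\omega\ge1$, we obtain
$$\langle\sin X\rangle_n=\tfrac\varepsilon2d(\omega)+O\big(\varepsilon\omega^{-\alpha}[(L\omega)^{-1}+\rho]+\varepsilon^2R^{2\alpha}\big).$$
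This is (3.2), because $d(\omega)\asymp\omega^{-\alpha}(\pi-\omega)$ and $m\asymp\omega(\pi-\omega)$. ∎

### 3.3. Capture of Slow Trajectories

Let $\Phi$ be odd and $2\pi$-periodic, with $\|\Phi-\sin\|_{C^3}\le1/10$. Its zeros are the multiples of $\pi$. Its primitive $P$ is periodic and is largest at the odd multiples of $\pi$.

Consider a solution of (2.3) with $t=\Phi(X)+r$, and suppose that $|V|\le\nu$ from some time on. Renumber time so that this time is $0$. For $n\ge0$ put
$$f_n=\varepsilon^{-1}\sum_{j\ge1}\mu_{n+j}V_{-j},\qquad\sigma_n=t_n-f_n .$$
By (2.5),
$$V_n=-\varepsilon\sum_{k=0}^na_{n-k}\sigma_k\qquad(n\ge0).\tag{3.3}$$
Let $F$ be any number with $F\ge\varepsilon^{-1}\sum_{j\ge1}\mu_j|V_{-j}|$. Then $f_n\to0$ and $\sum|f_{n+1}-f_n|\le F$. Below, $\|\cdot\|$ is the $\ell^2$ norm over $0\le n\le M$.

**Lemma 3.** *For each $C_0$ there is $c_0>0$ with the following property. Suppose that $\varepsilon\le\nu^2$ and that one of these conditions holds:*

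*(I) $r_n=0$ for $n\ge0$, and $\nu^{\alpha+2}\le c_0\varepsilon$;*

*(II) $\|r\|\le C_0(\|V\|+\nu\|\sigma\|)+F$ for all $M$, and $\nu^{\alpha+1}\le c_0\varepsilon$.*

*Then $X_n$ converges to a multiple of $\pi$. Among solutions whose limit is an odd multiple, $\sup_{n\ge0}|X_n-X_0|$ tends to zero with $F+|\Phi(X_0)|$, for fixed $\varepsilon$ and $\nu$.*

*Proof.* The hypotheses make $\nu$ small when $c_0$ is small. The past now enters only through $f$ and $r$, so we reset $V_{-1}=0$. Note that $\sigma$ is bounded, since $b$ is summable.

Let $E$ denote any quantity which is bounded independently of $M$ and which, for fixed $\varepsilon$ and $\nu$, tends to zero with $F+|\Phi(X_0)|+|V_M|+|\sigma_M|$. Call $n$ *good* if $|f_n|,|f_{n+1}|\le\varepsilon^2$. Only finitely many $n$ are not good, and none if $F$ is small. Their contributions below are therefore of type $E$. Put
$$\phi_n=\Phi(X_n),\qquad g=\phi-f=\sigma-r .$$
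Then $\|g\|\le C(\|\sigma\|+\|V\|)+F$. By (3.3), $\|\nabla V\|\le C\varepsilon\|\sigma\|$.

*Step 1: the velocity.* The function $H=\Phi\Phi'$ satisfies $H'\ge\frac12-C\Phi^2$. Hence
$$\sum_{n=0}^MV_n[H(X_{n+1})-H(X_n)]\ge\tfrac13\|V\|^2-C\nu^2\|g\|^2-E .$$
Summation by parts turns the left side into
$$-\sum\Phi'(X_n)(g_n+f_n)\nabla V_n+V_MH(X_{M+1}).$$
The part containing $g$ is at most $C\varepsilon\|g\|\|\sigma\|$. After a second summation by parts, the part containing $f$ is at most $C\varepsilon^2\|V\|^2+E$. Since $\varepsilon\le\nu^2$, we conclude that
$$\|V\|^2+\|r\|^2\le C\nu^2\|\sigma\|^2+E,\qquad\|g\|^2\le C\|\sigma\|^2+E .\tag{3.4}$$

*Step 2: the dissipation.* Put $\bar V_n=(V_n+V_{n-1})/2$ and $Q=-\sum_{n=0}^M\sigma_n\bar V_n$. Let $\hat\sigma$ be the Fourier series of $\sigma$ restricted to $[0,M]$. The kernel $(a_k+a_{k-1})/2$ has the Abel transform $i\sin\omega\,W(\omega)$, and its Abel means are bounded by the integrable function $C|\omega|^{-\beta}$. Thus
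$$Q=\frac\varepsilon{2\pi}\int_{-\pi}^\pi d(\omega)\sin\omega\,|\hat\sigma|^2d\omega ,$$
and the integrand is non-negative. From $\sigma=\phi+r-f$ and (3.4),
$$\frac1{2\pi}\int_{-\pi}^\pi|1-e^{i\omega}|^2|\hat\sigma|^2d\omega=\sigma_0^2+\sigma_M^2+\sum_{n=1}^M(\nabla\sigma_n)^2\le C\nu^2\|\sigma\|^2+E .$$
So, up to a term $E$, at least half of $\|\sigma\|^2$ is carried by frequencies $|\omega|\le C\nu$. There $d(\omega)\sin\omega\ge c\nu^{-\beta}$, whence
$$Q\ge c\varepsilon\nu^{-\beta}\|\sigma\|^2-E .\tag{3.5}$$

*Step 3: the work.* We estimate the three parts of $Q$. By the trapezoidal rule and (3.4),
$$-\sum\phi_n\bar V_n\le P(X_0)-P(X_M)+C\nu^3\|\sigma\|^2+E .$$
In case (II), $|\sum r_n\bar V_n|\le C\nu^2\|\sigma\|^2+E$. In case (I) this sum vanishes.

Up to a term $E$, the sum $\sum f_n\bar V_n$ equals $\sum\frac12(f_n+f_{n+1})V_n$. Choose a smooth periodic function $\psi$ of mean one which vanishes where $|\Phi|\le1/2$. Let $\Psi$ be a periodic primitive of $1-\psi$. Then
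$$V_n=\Psi(X_{n+1})-\Psi(X_n)+\int_{X_n}^{X_{n+1}}\psi .$$
The terms with $\Psi$ contribute $O(F)$ after summation by parts. For good $n$ the integral vanishes unless $|g_n|\ge1/4$, so it is $O(g_n^2)$. Hence $|\sum f_n\bar V_n|\le C\varepsilon^2\|\sigma\|^2+E$.

*Step 4.* If $c_0$ is small, (3.5) absorbs all these multiples of $\|\sigma\|^2$. We obtain
$$c\varepsilon\nu^{-\beta}\|\sigma\|^2\le P(X_0)-P(X_M)+E .\tag{3.6}$$
Therefore $\sigma$, $V$ and $r$ are square summable. It follows that $V_n\to0$ and $\Phi(X_n)\to0$, so $X_n$ converges to a zero of $\Phi$.

If the limit is an odd multiple of $\pi$, let $M\to\infty$ in (3.6) and (3.4). The difference of potentials has a non-positive limit. When $F+|\Phi(X_0)|$ is small, $\sigma$, $V$, $r$ and $\phi$ are then uniformly small. So $X_n$ stays near a single zero of $\Phi$. ∎

### 3.4. Phase Space away from $p=\pi$ (Fixed Points)

Put $\ell_0=K^{1/3}$ and $\ell_1=K^{1/6}$, and consider levels with $\ell_0\le|h|\le\pi-\ell_1$. Let $u=v$ for the FSMC and $u=v-p_0a$ for the FSMRL. In both cases $Du_n=-K\sin x_n$ for $n\ge0$. By (2.4), the average $U=\langle u\rangle$ satisfies $U=u+o(m)$ and $|\nabla U|\le CK$.

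For the FSMC put $n_0=R$. For the FSMRL choose $n_0\asymp K^{-1/\beta}$ so that $|u_n|\le1/2$ for $n\le n_0$. Then choose the constant in Theorem 2 so that $|p_0|a_n\le1/4$ for $n\ge n_0/2$. At times $n\ge n_0$, the term $p_0a$ varies over a window by at most $CR/n_0\le CKR^\beta$.

For both maps, Lemma 2 now applies at times $n\ge n_0$ with $\rho=0$. The last error term in (3.2) is $O(K^{1/6}\Lambda^8)=o(1)$. Hence
$$DU_n=-\tfrac12K^2d(v_n)(1+o(1))\qquad\text{if }n\ge n_0,\ |v_n-h|\le m/2 .\tag{3.7}$$
Thus $DU_n$ has the sign opposite to $h$. This has three consequences.

**(A) Barrier.** If $h>0$ and $U_n\le h$ for $n\le n_0$, then $U_n\le h$ for all $n$. Otherwise the first crossing would contradict Lemma 1(a). The case $h<0$ is symmetric. For the FSMRL we use (A) only with $h=\pm1$, where $|v_n-h|\le m/2$ does hold at a crossing.

**(B) Limits.** If $v$ is bounded, then neither $\limsup v$ nor $-\liminf v$ belongs to $[\ell_0,\pi-\ell_1]$. To see this, use the limit in question as the level and apply Lemma 1(b).

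**(C) Openness.** If $v_n\to0$ on one trajectory, then there is $n'$ such that $|v_n|\le2\ell_0$ for all $n\ge n'$ and all nearby initial conditions. Indeed, for any $M$, sufficiently close trajectories satisfy $|U|<\ell_0$ on $[n',n'+M]$, and their earlier history is uniformly bounded. For large $M$, a later crossing of $\pm\ell_0$ contradicts (3.7) and the second part of Lemma 1(a).

**Proposition 1.** *If $\limsup|v_n|\le\pi-\ell_1$, then $x_n$ converges to a multiple of $\pi$.*

*Proof.* By (B), $\limsup|v_n|<\ell_0$. Apply Lemma 3(I) with $\nu=2\ell_0$ and $\varepsilon=K$. Its hypotheses hold because $\nu^{\alpha+2}\asymp K^{1+\beta/3}$ and $K\le\nu^2$. ∎

For the FSMRL, barriers at $\pm1$ give $\limsup|v_n|\le2$. This proves the convergence in Theorem 2. For the FSMC with $|p_0|\le\pi-3\ell_1$, barriers at $\pm(\pi-2\ell_1)$ likewise give convergence to a fixed point.

### 3.5. Phase Space near $p=\pi$ ($T=2$ Trajectories)

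It remains to treat the FSMC with $p_0=\pi-q$ and $|q|\le3\ell_1$. Write $\tilde F_n=(-1)^nF_n$ and $x_n=n\pi-y_n$. Then
$$y_n=-x_0+qn-K(w*\widetilde{\sin y})_n .$$
We shall separate the slow part of $y$ from its alternating part exactly.

Put $\nu_1=K^{\beta/20}$ and fix an integer $N\ge1+40/\beta$, so that $\nu_1^{N-1}\le K^2$. Let $z$ be the unit delay. Choose polynomials $\mathcal A,\mathcal B$ of degree less than $N$ with
$$(1+z)^N\mathcal A(z)+(1-z)^N\mathcal B(z)=1 .$$
The kernel $e=(1-z)^N\mathcal B(z)w$ satisfies $e_0=0$ and $|e_k|\le Ck^{\beta-N}$. Its Fourier series agrees with $W$ to order $N$ at $\pi$. Therefore
$$\sum\tilde e_k=-\kappa,\qquad\sum k\tilde e_k=-\lambda .\tag{3.8}$$

Define $X=2Y$ and $\eta$ recursively as follows. The sequence $X$ solves (2.3) with $X_0=-2x_0$, $V_-=2q$ and $\varepsilon=\kappa K^2$, where for $n\ge0$
$$G=\sin Y\cos\eta,\qquad\eta=-K\tilde e*G,\qquad t=\frac2{\kappa K}\left[\cos Y\sin\eta+(1+z)^N\mathcal A(z)\tilde G\right].\tag{3.9}$$
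We put $G_n=0$ for $n<0$. Since
$$(-1)^n\sin(Y_n+\tilde\eta_n)=\tilde G_n+\cos Y_n\sin\eta_n,$$
the sum $Y+\tilde\eta$ solves the equation for $y$. Hence $y=Y+\tilde\eta$. At all times,
$$|\eta|\le CK,\qquad|t|\le C/K,\qquad|\nabla V|\le CK,\qquad v_n=\pi-\tfrac12V_n+O(K).\tag{3.10}$$

**Lemma 4.** *Suppose that $|V_j|\le2\nu_1$ for all $j\le n$. Then*
$$|V_j-V_k|\le C(\varepsilon|j-k|^\beta+K)\qquad(j,k\le n).\tag{3.11}$$
*The term $K$ can be dropped if $j,k\ge2/K$ and $|j-k|\le1/K$. For $2/K\le j\le n$,*
$$t_j=\sin X_j-\frac\lambda{2\kappa}(1+\cos X_j)V_{j-1}+O(V_{j-1}^2+K).\tag{3.12}$$

*Proof.* We have $(1+z)^N\tilde G=\widetilde{\nabla^NG}$ and $G=\sin Y+O(K^2)$. Compare $Y$ locally with a linear function. For $2N\le j\le n$ this gives
$$\left|\big((1+z)^N\mathcal A\tilde G\big)_j\right|\le C\Big(\nu_1^N+K^2+\max_{j-2N<i<j}|\nabla V_i|\Big).\tag{3.13}$$
By (3.10) and (3.13), $|t_j|\le C$ for these $j$. The first $2N$ torques add to $V_j$ a bounded combination of the sequences $Ka_{j-i}$, $0\le i<2N$. This proves (3.11) and its refinement.

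It also gives $|\nabla V_j|\le C\varepsilon+CK(1+j)^{\beta-2}\le CK^2$ for $1/K\le j\le n$. So for $j\ge2/K$ the left side of (3.13) is $O(K^2)$. Moreover, for $k\le j/2$,
$$G_{j-k}=\sin Y_j-\tfrac k2V_{j-1}\cos Y_j+O\big((1+k^2)(V_{j-1}^2+K^2)\big).$$
The indices $k>j/2$ contribute negligibly to $\tilde e*G$. By (3.8),
$$\eta_j=K\kappa\sin Y_j-\tfrac12K\lambda V_{j-1}\cos Y_j+O\big(K(V_{j-1}^2+K^2)\big).$$
Substitution in (3.9) gives (3.12). ∎

Put $\omega_*=2\nu_*$. Then $\omega_*^{\alpha+1}=\varepsilon\kappa S/\lambda$ and $K\ll\omega_*\ll\ell_1\ll\nu_1$.

**Lemma 5.** *There is $c_1\in(0,1)$ with the following property. If $|V_n|\le\nu:=c_1\omega_*$ for all large $n$, then $X_n$ converges to a multiple of $\pi$, and the trajectory converges to a $T=2$ cycle.*

*Proof.* Let $\eta_*(Y)$ be the solution of $\eta_*=K\kappa\sin Y\cos\eta_*$, and put
$$\Phi(X)=\frac2{\kappa K}\cos Y\sin\eta_*(Y),\qquad Y=X/2 .$$
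This function is odd and $2\pi$-periodic, and it is within $O(K^2)$ of $\sin X$ in $C^3$. We check condition (II) of Lemma 3 for $r=t-\Phi(X)$.

Renumber time as in Section 3.3, starting from a late time. The kernel $e$, its tail sums and their tail sums all decay faster than $\mu$. Hence every contribution of negative times below is bounded by
$$F=C_K\sum_{j\ge1}\mu_j\big(|V_{-j}|+|\nabla G_{-j}|\big),\tag{3.14}$$
where $C_K$ depends only on $\alpha$ and $K$. We write $\lesssim$ for inequalities which hold up to a factor $C$ and an additive term of the form (3.14).

From $\nabla\eta=-K\tilde e*\nabla G$ and $|\nabla G|\le|\nabla Y|+|\nabla\eta|$ we get
$$\|\nabla G\|\lesssim\|V\|,\qquad\|\nabla\eta\|\lesssim K\|V\| .$$
Next, $\eta=K\kappa G+Ke'*\nabla G$ with $e'_k=\sum_{i>k}\tilde e_i$. Subtracting the equation for $\eta_*$ gives
$$|\eta-\eta_*(Y)|\le2K|e'*\nabla G|,\qquad\text{so}\qquad\|\eta-\eta_*(Y)\|\lesssim K\|V\| .$$
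Finally, $G=\sin Y-\sin Y(1-\cos\eta)$. Local comparison with a linear function, as in (3.13), gives
$$\|\nabla^NG\|\lesssim(\nu_1^{N-1}+K^2)\|V\|+\|\nabla V\|\lesssim K^2(\|V\|+\|\sigma\|).$$
By (3.9), $\|r\|\lesssim\|V\|+K\|\sigma\|$, with a constant independent of $c_1$. Choose $c_1$ so that $\nu^{\alpha+1}\le c_0\varepsilon$. For small $K$ we also have $K\le\nu$ and $\varepsilon\le\nu^2$. Lemma 3(II) applies, so $X_n$ converges.

Since $V\to0$, we have $\limsup|\nabla G|\le CK\limsup|\nabla G|$. Thus $\nabla G\to0$ and $\eta-\eta_*(Y)\to0$.

If $\lim X_n$ is an even multiple of $\pi$, the limit cycle is $\{(0,\pi),(\pi,\pi)\}$. If it is an odd multiple, $x$ alternates in the limit between $\pm(\pi/2+\eta_*(\pi/2))$. In that case $\cos x_n$ tends to a negative constant. ∎

We now compute the drift of $U=\langle V\rangle$ at levels $\nu/2\le|h|\le\nu_1$. At these levels
$$R\le C\Lambda^2/\omega_*\le1/K,\qquad KR^\beta=o(\nu_1),\qquad\varepsilon R^\beta=o(\omega_*).$$
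Suppose that $|V_j|\le\frac32\nu_1$ for all $j\le n$. By (2.4) and (3.10), $|V_j|\le2\nu_1$ up to the time $n+R$. Lemma 4 then gives $U_j=V_j+o(\omega_*)$ for $j\le n$.

Suppose also that $n\ge3/K$ and $|V_n-h|\le|h|/2$. Then Lemma 2 applies with $\rho=O(\nu_1)$, and its last error term is $O(\nu_1+\omega_*\Lambda^8)=o(1)$. Also $\langle\cos X\rangle_n=O(\varepsilon R^\alpha)=o(1)$. Averaging (3.12) gives
$$DU_n=\frac{\varepsilon\lambda}{2\kappa}V_n\left[1+o(1)-(1+o(1))\Big(\frac{\omega_*}{|V_n|}\Big)^{\alpha+1}\right].\tag{3.15}$$
Thus the drift is directed towards the $T=2$ resonance below $\omega_*$, and away from it above $\omega_*$.

By (3.11), $V_n=2q+O(K)$ for $n\le3/K$. The arguments (A), (B), (C) therefore apply at the levels $\nu/2\le|h|\le(1-\delta/3)\omega_*$, as long as $|V|\le\frac32\nu_1$. In (C) we now use the levels $\pm\nu/2$ and obtain $|V|\le\nu$.

By the symmetry $(x,p)\to(-x,-p)$ we may assume $q\ge0$. Let $n_1\le\infty$ be the first time at which $|V_n|>\nu_1$. The barrier at $-\omega_*/2$ gives $V\ge-\omega_*$ up to the time $n_1$.

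**Proposition 2.**

*(a) If $n_1=\infty$ and $\limsup|V|\le(1-\delta/3)\omega_*$, the trajectory converges to a $T=2$ cycle. These hypotheses hold if $q\le(1-\delta)\nu_*$.*

*(b) If $q\ge(1+\delta)\nu_*$, then $n_1<\infty$.*

*(c) If $n_1<\infty$, the trajectory converges to a fixed point.*

*Proof.* (a) By (B), $\limsup|V|<\nu$, and Lemma 5 applies. For the second claim, use the barriers at $(1-\delta/2)\omega_*$ and $-\omega_*/2$.

(b) Suppose that $n_1=\infty$. At the level $(1+\delta/2)\omega_*$ the drift (3.15) is positive. By Lemma 1(a), applied to $-U$, the sequence $U$ never falls below this level. So $\liminf V$ lies in $[(1+\delta/3)\omega_*,\nu_1]$. Taking it as the level, (3.15) contradicts Lemma 1(b) for $-U$.

(c) We show that memory cannot bring the trajectory back to the resonance. Return to the original variable, average at the level $\pi-3\ell_1$, and put
$$J=\pi-\langle v\rangle=\tfrac12V+o(\ell_1).$$
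Then $J_j\ge-\ell_1$ for all $j\le n_1$. By (3.11), $J\ge\nu_1/4$ on $[n_1-M,n_1]$, for an integer $M\asymp(\nu_1/K^2)^{1/\beta}$. In particular $n_1\ge M\ge R$.

Suppose that $n_2>n_1$ is the first later time with $J_{n_2}\le3\ell_1$. Put $\tau=n_2-n_1+M$. By (3.7) and the definition of $D$,
$$cK^2\ell_1\le DJ_{n_2}\le4\ell_1\sum_{k>\tau}\mu_k-\frac{\nu_1}5\sum_{k=\tau-M}^{\tau}\mu_k\le C\ell_1\tau^{-\beta}-c\nu_1M\tau^{-1-\beta}.$$
This forces both $\tau\le CK^{-2/\beta}$ and $\nu_1M\le C\ell_1\tau$. Hence $\nu_1^{\alpha/\beta}\le C\ell_1$, that is, $K^{\alpha/20}\le CK^{1/6}$. This is false for small $K$.

Thus $v_n\le\pi-\ell_1$ for all $n\ge n_1$. The barrier at $-1$ from Section 3.4 gives $v\ge-2$. Proposition 1 completes the proof. ∎

This proves the convergence claims in parts 1 and 2 of Theorem 1.

### 3.6. Trajectories between the Basins

Fix $x_0$ and let $q$ range over $I=[(1-\delta)\nu_*,(1+\delta)\nu_*]$. Let $I_1$ be the subset on which $n_1<\infty$. Let $I_2$ be the subset on which $n_1=\infty$ and $V_n\to0$. These sets are disjoint, and by Proposition 2 each contains an endpoint of $I$.

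The set $I_1$ is open, by continuity over finite times. The set $I_2$ is open as well. Indeed, by (C) and Lemma 5, nearby trajectories converge to $T=2$ cycles with $V_n\to0$. Proposition 2(c) then shows that they have $n_1=\infty$. Since $I$ is connected, some $q\in I$ belongs to neither set.

Consider any trajectory for which $n_1=\infty$ and $V_n\not\to0$. By Proposition 2(a),
$$\sup|V_n|\le\nu_1,\qquad\limsup|V_n|>(1-\delta/3)\omega_* .\tag{3.16}$$
Suppose that it is asymptotically $T$-periodic with $T\le1/\nu_1$. We have
$$x_{n+T}-x_n=T\pi-\frac12\sum_{j=n}^{n+T-1}V_j+O(K),$$
and the sum has modulus at most one. So $T$ is even, and the sum is $O(K)$ for large $n$. By (3.11), $|V_n|\le C(K+\varepsilon T^\beta)\le CK$ for large $n$. This contradicts (3.16).

Up to symmetry, every trajectory which converges neither to a fixed point nor to a $T=2$ cycle is of this kind. Part 3 of Theorem 1 follows.

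### 3.7. Sinks and Saddles

Let $\Omega$ be one of the open annuli $\Delta>(1+\delta/2)\nu_*$ and $\Delta<(1-\delta/2)\nu_*$, or the interval in Theorem 2. By the results above, applied with $\delta/2$, the sequence $X_n$ converges for every initial condition in $\Omega$. Here $X$ is the slow variable of Section 3.5 in the second annulus, and $X=x$ otherwise.

Let $\Sigma\subset\Omega$ be the set on which the limit is an odd multiple of $\pi$. We show that $\Sigma$ is a proper closed analytic subset of $\Omega$.

Suppose that $\gamma_i\in\Sigma$ and $\gamma_i\to\gamma\in\Omega$. By (C), for large $i$ the velocities obey the bound required in Lemma 3 from a common time on. Along the trajectory of $\gamma$, both $F$ and $\Phi(X)$ tend to zero as the starting time in Lemma 3 is moved forward. They can therefore be made arbitrarily small for $\gamma_i$, by choosing first the starting time and then $i$.

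The last assertion of Lemma 3 now shows that $X(\gamma_i)\to X(\gamma)$ uniformly in time. In the second annulus $\eta$ converges uniformly too, because its equation in (3.9) is a contraction. Hence $\gamma\in\Sigma$, and $x(\gamma_i)\to x(\gamma)$ uniformly.

Now fix $\gamma\in\Sigma$ and put $x=x(\gamma)$. For a nearby $\gamma'$, the difference $\xi=x(\gamma')-x$ is the unique solution of
$$\xi_0=x_0'-x_0,\qquad\sum_{k=0}^nb_k(\xi_{n-k+1}-\xi_{n-k})+K[\sin(x_n+\xi_n)-\sin x_n]=(p_0'-p_0)B_n .$$
Here $B_n=b_0+\dots+b_n$ for the FSMC, and $B_n=\mathbf 1_{\{n=0\}}$ for the FSMRL. This is an analytic equation in $\ell^\infty$.

Its linearization at $\xi=0$ is injective, because it can be solved recursively. Since $\cos x_n$ tends to a constant $-s<0$, the linearization differs by compact and finite-rank terms from the Toeplitz operator with symbol $1/W(\omega)-Ks$. The function $1/W$ is real only at $0$ and $\pi$, where it equals $0$ and $-1/\kappa$. So the symbol does not vanish.

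By Krein's theorem [14], a Toeplitz operator with a non-vanishing, absolutely convergent symbol is Fredholm on $\ell^\infty$. Lyapunov–Schmidt reduction therefore applies. It shows that the nearby $\gamma'$ for which $\|\xi\|_\infty$ is small form the common zero set of finitely many real-analytic functions. These $\gamma'$ belong to $\Sigma$, since the possible limits are isolated. By the uniform convergence proved above, they include all points of $\Sigma$ near $\gamma$.

Thus $\Sigma$ is a closed analytic subset of the connected set $\Omega$. It is proper, because it omits the exact trajectory $x_n=0$, or $x_n=n\pi$ in the second annulus. So $\Sigma$ has measure zero, and it is discrete when $\Omega$ is an interval. Theorems 1 and 2 are proved. ∎

## 4. Conclusion

For every order $1<\alpha<2$, weak kicks and power-law memory produce a mean torque which stops the rotation of trajectories. In the FSMC, the origin and a single $T=2$ sink attract all initial conditions except a set of area $o(K^{2/(\alpha+1)})$. Their basins meet, to leading order, at the distance (3.1) from $p=\pi$, where the two torques in (3.15) balance. Near this boundary there are trajectories which tend to no cycle of small period.

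The threshold $K_0(\alpha)$ is not computed here, and the results do not cover the whole range $K<K_{c1}$. We have not shown that the exceptional trajectories of Section 3.6 have measure zero, or decided whether they approach cycles of very long period. FSMRL trajectories with larger initial momenta, and the cascades of bifurcations which occur at larger $K$, also lie outside our theorems.

## References

[1] V. E. Tarasov, G. M. Zaslavsky, Fractional equations of kicked systems and discrete maps, J. Phys. A 41 (2008), 435101.

[2] V. E. Tarasov, Differential equations with fractional derivative and universal map with memory, J. Phys. A 42 (2009), 465102.

[3] G. M. Zaslavsky, A. A. Stanislavsky, M. Edelman, Chaotic and pseudochaotic attractors of perturbed fractional oscillator, Chaos 16 (2006), 013102.

[4] M. Edelman, V. E. Tarasov, Fractional standard map, Phys. Lett. A 374 (2009), 279–285.

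[5] M. Edelman, Fractional standard map: Riemann-Liouville vs. Caputo, Commun. Nonlinear Sci. Numer. Simul. 16 (2011), 4573; arXiv:1305.1249.

[6] M. Edelman, L. A. Taieb, New types of solutions of non-linear fractional differential equations, arXiv:1211.4012.

[7] M. Edelman, On stability of fixed points and chaos in fractional systems, Chaos 28 (2018); arXiv:1711.06777.

[8] M. Edelman, A. B. Helman, Asymptotic cycles in fractional maps of arbitrary positive orders, Fract. Calc. Appl. Anal. 25 (2022); arXiv:2111.12777.

[9] J. Čermák, I. Győri, L. Nechvátal, On explicit stability conditions for a linear fractional difference system, Fract. Calc. Appl. Anal. 18 (2015), 651–672.

[10] G. A. Leonov, V. Reitmann, V. B. Smirnova, Convergent solutions of ordinary and functional-differential pendulum-like equations, Z. Anal. Anwend. 11 (1992), 107–116.

[11] V. B. Smirnova, A. V. Proskurnikov, Volterra equations with periodic nonlinearities: multistability, oscillations and cycle slipping, Int. J. Bifurcation Chaos 29 (2019), 1950068.

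[12] L. Li, J.-G. Liu, A note on deconvolution with completely monotone sequences and discrete fractional calculus, Quart. Appl. Math. 76 (2018), 189–198.

[13] L. Li, D. Wang, Complete monotonicity-preserving numerical methods for time fractional ODEs, arXiv:1909.13060.

[14] M. G. Krein, Integral equations on a half-line with kernel depending upon the difference of the arguments, Uspekhi Mat. Nauk 13 (1958), no. 5, 3–120.
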